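# Entropy bounds on the size of D0-brane matrices

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that every stationary state of the BFSS matrix model satisfies $\langle \mathrm{tr}\,X^2\rangle\ge\frac1{16}(1-N^{-2})\lambda^{2/3}$, at any energy and for any $N$. The known bootstrap bound falls off like $1/E$. Our bound extends to time averages in arbitrary states, with an error that does not depend on the energy. The proof replaces the virial by a difference of two Wehrl entropies. For thermal states we obtain a bound that grows like $\sqrt E$, with or without the gauge constraint. At high temperature and large $N$, it is within a factor of about $1.6$ of the known value in the gauged model.

## 1 Introduction

How small can a system of $N$ D0-branes be? Their quantum mechanics [1] describes a black hole in the 't Hooft limit [2], and the size $\langle\mathrm{tr}\,X^2\rangle$ of the matrices is among its simplest observables. Away from the ground state, most of what is known about this quantity comes from Monte Carlo simulation [3].

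Exact information can be obtained from the bootstrap [4], which combines equations of motion with positivity. Building on a virial argument of Polchinski [5], Lin [6] found a lower bound valid in all stationary states. Write $x$ for the size and $\mathcal E$ for the energy, both in 't Hooft units. His bound is

$$
x\ \ge\ \min_{w\ge0}\left[\frac{(\mathcal E-3w)^2}{16\cdot 9^3}+\frac{27}{8(\mathcal E+3w)}\right]. \tag{1}
$$

The right side equals $3/16$ at $\mathcal E=0$. Taking $w=\mathcal E/3$ shows that it never exceeds $27/(16\mathcal E)$, so (1) allows highly excited matrices to be arbitrarily small.

The ground state has since been studied in depth. Lin and Zheng [7] used the supercharges to reach $x\ge0.355$ at infinite $N$, and that calculation has been extended to higher levels and to finite $N$ [8, 9]. Less is known at positive energy. Luo [8] applied the thermal bootstrap of [10] to bound the energy of the ungauged model, with $x$ supplied by Monte Carlo. Muramatsu [11] bounded the size of general states of finite mean energy. Such bounds must degrade as the energy grows, because they also apply to narrow wave packets. We know of no earlier bound on the size of general stationary states that is uniform in both energy and $N$.

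The obstacle is that the virial theorem balances the kinetic energy against a quartic potential. A small block of the matrices can carry a large potential energy while contributing almost nothing to $x$. The *Hessian* of the potential, however, is quadratic in the matrices, and its average size is controlled by $x$. We therefore look for a quantity whose rate of change involves the Hessian instead of the force. A phase space entropy has this property, since a uniform force only translates a distribution.

In Section 2.2 we use this idea to prove $x\ge1/16$ in every stationary state. This improves (1) for all $\mathcal E\ge27$, by a factor of at least $\mathcal E/27$. In Section 2.3 we show that thermal states obey a bound proportional to $\sqrt{\mathcal E}$. Appendix D shows that such growth needs an assumption beyond stationarity. All arguments are analytic. We do not improve the ground state bounds of [7–9].

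## 2 Bounding the size of the matrices

### 2.1 The model

Let $d=N^2-1$ and $n=9d$. On traceless Hermitian matrices, define

$$
Y\cdot Z=\mathrm{Tr}\,YZ,\qquad Y\times Z=-\frac{i}{\sqrt N}[Y,Z].
$$

We regard the nine bosonic matrices as one vector $X\in\mathbb R^n$ with momentum $P=-i\nabla$. The physical matrices are $\lambda^{1/3}X_I/\sqrt N$, where $\lambda=g^2N$. In units of $\lambda^{1/3}$, the Hamiltonian is

$$
H=\tfrac12|P|^2+V+F+\tfrac12m^2|X|^2, \tag{2}
$$

$$
V(X)=\tfrac14\sum_{I,J}|X_I\times X_J|^2,\qquad F(X)=-\tfrac i2\,\psi\cdot\gamma^I(X_I\times\psi).
$$

Here $\psi$ consists of $16d$ Majorana fermions with $\{\psi_i,\psi_j\}=\delta_{ij}$. BFSS is the case $m=0$. We allow a mass so that thermal states exist despite the flat directions. The gauged model is the restriction to $SU(N)$ singlets, while the ungauged model [12] keeps all states.

We consider states with $\langle|P|^2+V+|X|^2\rangle<\infty$ and write

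$$
x=\frac{\langle|X|^2\rangle}{n},\quad p=\frac{\langle|P|^2\rangle}{n},\quad v=\frac{\langle V\rangle}{n},\quad f=\frac{\langle F\rangle}{n},\quad \mathcal E=\frac{\langle H\rangle}{d}.
$$

With $\mathrm{tr}=\mathrm{Tr}/N$, the physical $\langle\mathrm{tr}\,X^2\rangle$, averaged over the nine directions, equals $(1-N^{-2})\lambda^{2/3}x$.

We will use two elementary facts, checked in Appendix A:

$$
\Delta V=16|X|^2,\qquad \|F(Y)\|\le\tfrac43\sqrt{2n}\,|Y|\quad\text{for all }Y\in\mathbb R^n. \tag{3}
$$

The second appears in [11], and its ground state counterpart in [7]. It implies $|f|\le\frac43\sqrt{2x}$.

### 2.2 A bound at all energies

In this subsection $0\le m^2\le2$. We start with a pure state $\Psi(t)$ whose initial wavefunction is smooth and compactly supported. It need not be stationary or gauge invariant. Appendix B justifies the differentiations below and extends the result to general states.

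**Round 1: the entropy.** Let $\phi^2$ be the centered Gaussian density on $\mathbb R^n$ with variance $a$ per coordinate. For a real tilt $s$, define

$$
u(q,k)=\int\frac{d^nX}{(2\pi)^{n/2}}\,e^{-ik\cdot X}\phi(X-q)\,e^{-is|X|^2/2}\,\Psi(X).
$$

This is a vector in the fermion Hilbert space. The Husimi density and its Wehrl entropy [13] are

$$
Q=\|u\|^2,\qquad S_s=-\int Q\log Q\;dq\,dk .
$$

The growth of this entropy has been related to Lyapunov exponents in [14]. Here we will compare two opposite tilts.

Set $\xi=X-q$. For a function $G(X,q)$, let $u_G$ be the same integral with $G$ inserted, and let $[G]=\langle u,u_G\rangle/Q$. Two averages will appear:

- $\mathbb E_Q$ is the average over $(q,k)$ with density $Q$.
- $\mathbb E$ is the average over *independent* variables $X$ and $\xi$, with densities $\|\Psi\|^2$ and $\phi^2$.

By Plancherel's theorem in $k$, the two give the same distribution for $q=X-\xi$. Plancherel and Cauchy–Schwarz also give

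$$
\mathbb E_Q\big([G]\,\big|\,q\big)=\mathbb E(G\,|\,q),\qquad \mathbb E_Q\big|[G]\big|^2\le\mathbb E|G|^2. \tag{4}
$$

Since $\nabla_qu=u_\xi/2a$ and $\nabla_ku=-i(u_\xi+qu)$, we have

$$
\eta\equiv[\xi]=\alpha+i\beta,\qquad \alpha=a\nabla_q\log Q,\qquad \beta=\tfrac12\nabla_k\log Q. \tag{5}
$$

Thus (4) bounds the Fisher information of $Q$, as in Carlen's work [15].

We need a refinement that depends on the size of the state. Let $\mu(q)=\mathbb E(\xi|q)$ and $\zeta=\alpha-\mu$. By (4), $\zeta$ and $\beta$ have zero mean at fixed $q$. The conditional mean $\mu$ estimates $\xi$ at least as well as the linear function $-aq/(a+x)$, whose mean square error is $nax/(a+x)$. Applying (4) to $G=\xi-\mu$, and using $\mathbb E|\mu|^2=na-\mathbb E|\xi-\mu|^2$, we find

$$
\mathbb E_Q(|\zeta|^2+|\beta|^2)\le na\delta,\qquad \mathbb E|\mu|^2\ge na(1-\delta),\qquad \delta\equiv\frac{x}{a+x}. \tag{6}
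$$

Next consider evolution by a real potential $U(X)$, for which $\dot Q=2\,\mathrm{Im}\langle u,u_U\rangle$. Direct differentiation gives

$$
\big(a\nabla_q+\tfrac i2\nabla_k\big)\langle u,u_G\rangle=\langle u,u_{\xi G+a\nabla_qG}\rangle ,
$$

where $\nabla_qG$ is taken at fixed $X$. Suppose that a real polynomial vector field $R(X,q)$ satisfies

$$
U(X)=\xi\cdot R+a\nabla_q\cdot R+(\text{a function of }q). \tag{7}
$$

Then $\dot Q=2\,\mathrm{Im}\,(a\nabla_q+\frac i2\nabla_k)\cdot(Q[R])$, and integration by parts yields

$$
\dot S\big|_U=2\,\mathrm{Im}\,\mathbb E_Q\big(\eta\cdot[R]\big). \tag{8}
$$

By (4), adding a real function of $q$ to either $R$ or $\eta$ leaves this expression unchanged.

As a first application, changing $s$ is the same as evolving with $U=\frac12|X|^2$, for which $R=q+\frac12\xi$. Equations (6) and (8) give

$$
|\partial_sS_s|=2\,|\mathbb E_Q\,\zeta\cdot\beta|\le na. \tag{9}
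$$

From now on we choose $a=1/8$ and $s=\pm8$. Our replacement for the virial is

$$
\mathcal S=\frac{S_8-S_{-8}}{n},\qquad |\mathcal S|\le2. \tag{10}
$$

It is bounded independently of the energy. The tilted wavefunction evolves with (2) after the substitution $P\to P+sX$. Since $\dot Q$ is linear in the Hamiltonian, we may compute $\dot S_s$ one term at a time.

**Round 2: the quadratic and fermionic terms.** The Hamiltonian $\frac12|P+sX|^2+\frac12m^2|X|^2$ transports the Wigner function along a linear flow $\dot z=Mz$, where $z=(q,k)$. The density $Q$ is the Wigner function, traced over fermions and convolved with a Gaussian of covariance $\Gamma$. For each mode,

$$
M=\begin{pmatrix}s&1\\-s^2-m^2&-s\end{pmatrix},\qquad \Gamma=\begin{pmatrix}a&0\\0&1/4a\end{pmatrix}.
$$

Convolving the transport equation gives $\dot Q=-\nabla\cdot M(zQ+\Gamma\nabla Q)$. Since $M$ is traceless,

$$
\begin{aligned}
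\dot S\big|_{\rm quad}&=-\mathbb E_Q\big(\nabla\log Q\cdot M\Gamma\nabla\log Q\big)\\
&=-\frac sa\,\mathbb E_Q(|\alpha|^2-|\beta|^2)+\Big(2s^2+2m^2-\frac1{2a^2}\Big)\mathbb E_Q\,\alpha\cdot\beta .
\end{aligned} \tag{11}
$$

For the fermions, write $F=X\cdot O$, where $O$ acts only on the fermion space. This term gives $\dot Q=\nabla_k\cdot\langle u,Ou\rangle$, and hence $\dot S|_F=2\int\langle u,F(\beta)u\rangle$. At each point of phase space $\beta$ is an ordinary real vector, so (3) applies. With (6),

$$
\Big|\dot S\big|_F\Big|\le\tfrac83\sqrt{2n}\sqrt{na\delta}=\tfrac43\,n\sqrt\delta. \tag{12}
$$

**Round 3: the commutator potential.** The field $R_0=\int_0^1\nabla V(q+\theta\xi)\,d\theta$ satisfies $\xi\cdot R_0=V(X)-V(q)$. By (3),

$$
\nabla_q\cdot R_0=16\int_0^1(1-\theta)|q+\theta\xi|^2d\theta=8|q|^2+\tfrac{16}3\,q\cdot\xi+\tfrac43|\xi|^2 .
$$

Therefore $R=R_0-\frac{16a}3q-\frac{4a}3\xi$ solves (7) for $U=V$.

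Let $A(q)$ be the Hessian of $V$, and let $\Lambda_{ijkl}$ be its constant tensor of fourth derivatives. Then

$$
R_0=\nabla V(q)+\tfrac12A(q)\xi+\tfrac16\Lambda(q,\xi,\xi)+\tfrac1{24}\Lambda(\xi,\xi,\xi).
$$

Substitute $q=X-\xi$ in the third term. Then Wick order the last two terms with respect to the Gaussian $\xi$, using $\Lambda_{ijkk}=32\delta_{ij}$. The contractions add up to $\frac{16a}{3}X-12a\xi$, so

$$
R=\nabla V(q)-8a\xi+\tfrac12A(q)\xi+r,\qquad r=\tfrac16\Lambda(X,{:}\xi\xi{:})-\tfrac18\Lambda({:}\xi\xi\xi{:}). \tag{13}
$$

We insert these four terms into (8). The force $\nabla V(q)$ drops out, because it is a real function of $q$. This removes the one term that $x$ cannot control. The second term gives $-32a\,\mathbb E_Q\,\alpha\cdot\beta$.

The third term gives $2\,\mathbb E_Q\,\alpha\cdot A(q)\beta$. In Appendix A we write $A=A_+-A_-$, where both $A_\pm$ are positive semidefinite and quadratic in $q$. Set $B=A_++A_-$. Then

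$$
|2\alpha\cdot A\beta|\le\alpha\cdot B\alpha+\beta\cdot B\beta=\big|[B^{1/2}\xi]\big|^2 .
$$

By (4), the last two terms of (13) are now controlled by Gaussian averages. These are computed in Appendix A, exactly in $N$:

$$
\mathbb E\,\xi\cdot B(q)\xi=n\Big(\tfrac{320}9\,ax+48a^2\Big),\qquad \mathbb E|r|^2=n\,(16a^2x+27a^3). \tag{14}
$$

For the term containing $r$, we replace $\eta$ by $\eta-\mu$ and use (6). Its contribution is at most $2(na\delta\,\mathbb E|r|^2)^{1/2}$ in magnitude. At $a=1/8$ we conclude that

$$
\Big|\dot S\big|_V+4\,\mathbb E_Q\,\alpha\cdot\beta\Big|\le n\Big(\tfrac{40}9x+\tfrac34+\tfrac1{32}\sqrt{\delta(27+128x)}\Big). \tag{15}
$$

**Round 4: the balance.** For $s=\pm8$, the quadratic term (11) and the term $-4\,\mathbb E_Q\,\alpha\cdot\beta$ together contribute to $\pm\dot S_{\pm8}$ the amount

$$
-64\,\mathbb E|\mu|^2+\mathbb E_Q\Big[-64|\zeta|^2+64|\beta|^2\pm(92+2m^2)\,\zeta\cdot\beta\Big].
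$$

Since $m^2\le2$, the largest eigenvalue of the quadratic form in brackets is at most $\sqrt{64^2+48^2}=80$. By (6), the whole expression is at most $n(-8+18\delta)$. Adding (12) and (15) gives

$$
\dot{\mathcal S}\le2\Phi(x),\qquad \Phi(x)=-\tfrac{29}4+18\delta+\tfrac43\sqrt\delta+\tfrac{40}9x+\tfrac1{32}\sqrt{\delta(27+128x)}, \tag{16}
$$

where $\delta=8x/(1+8x)$.

The function $\Phi$ is increasing. It is also concave, because $\delta$ is concave and so is the geometric mean of two nonnegative concave functions. At $x=1/16$ we have $\delta=1/3$ and $\delta'=32/9$, so

$$
\Phi(\tfrac1{16})=-\tfrac{35}{36}+\tfrac4{3\sqrt3}+\tfrac1{32}\sqrt{\tfrac{35}3}<-0.97+0.77+0.11<0,
$$

$$
\Phi'(\tfrac1{16})>64+\tfrac{64\sqrt3}{27}+\tfrac{40}9>72 .
$$

Hence $\Phi(x)\le72(x-\frac1{16})$ whenever $x\le\frac1{16}$. A state that is too small loses $\mathcal S$ at a definite rate, and (10) limits how long this can continue.

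Let $\bar x$ be the average of $x(t)$ over $0\le t\le\tau$. Integrating (16), and using (10) and Jensen's inequality, gives $-4\le2\tau\,\Phi(\bar x)$. Therefore

$$
\boxed{\ \frac1\tau\int_0^\tau x(t)\,dt\ \ge\ \frac1{16}-\frac1{36\,\tau}\ } \tag{17}
$$

for every $N\ge2$ and every $\tau>0$. This inequality is linear in the density matrix, so it holds for mixed states too. In particular, **every stationary state of the gauged or ungauged model satisfies**

$$
\boxed{\ x\ge\tfrac1{16}.\ } \tag{18}
$$

### 2.3 Constraints from thermal equilibrium

Now take $m>0$, and let $\rho\propto e^{-H/T}$ be the Gibbs state of either model. It minimizes $\langle H\rangle-TS_{\rm vN}$, where $S_{\rm vN}$ is the von Neumann entropy. Dilations of $X$ preserve the entropy, which gives the virial relation $p=4v+f+m^2x$. Thus

$$
\tfrac19\mathcal E=3(v+f)-\tfrac32f+m^2x=\tfrac34(p+f)+\tfrac14m^2x. \tag{19}
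$$

We will bound $v+f$ by comparison with an oscillator state. Gaussian trial states are familiar as an approximation to this model [16]. Here we match their moments to those of the exact state, so that no entropy has to be computed.

Let $\mathcal N$ be the bosonic number operator for oscillators of frequency $\omega=\sqrt{p/x}$. Consider $\sigma\propto y^{\mathcal N}$ on the same Hilbert space as $\rho$. As $y$ runs over $(0,1)$, the mean of $\mathcal N$ runs from its lowest eigenvalue to infinity. Since $\rho$ has full rank, we can choose $y$ so that $\langle\mathcal N\rangle_\sigma=\langle\mathcal N\rangle_\rho$.

The state $\sigma$ commutes with $\mathcal N$. It therefore has the same $x$ and $p$ as $\rho$, and it has $\langle F\rangle_\sigma=0$. It also maximizes the entropy at the given $\langle\mathcal N\rangle$, so $S_{\rm vN}(\sigma)\ge S_{\rm vN}(\rho)$. Since $\rho$ minimizes the free energy, we must have $\langle H\rangle_\sigma\ge\langle H\rangle_\rho$. In other words,

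$$
v+f\le\frac{\langle V\rangle_\sigma}{n}\le4\kappa x^2, \tag{20}
$$

where $\kappa$ remains to be specified.

In the ungauged model, the components of $X$ are independent Gaussians in $\sigma$. Then $\langle V\rangle_\sigma=\frac18x^2\Delta^2V=4nx^2$. The singlet projection changes this average, and we bound its effect in Appendix C. The result is

$$
\kappa=\begin{cases}1&\text{ungauged, any }N\ge2,\\[2pt] \dfrac{81\sqrt3}{64}+o(1)&\text{gauged, }N\to\infty\text{ with }x\text{ and }\mathcal E\text{ bounded.}\end{cases} \tag{21}
$$

Combining (19) and (20) with $|f|\le\frac43\sqrt{2x}$, we obtain

$$
\boxed{\ 108\,\kappa\,x^2+18\sqrt{2x}+9m^2x\ \ge\ \mathcal E.\ } \tag{22}
$$

As $m\to0$, the resulting lower bound on $x$ behaves at large energy like $0.096\sqrt{\mathcal E}$ in the ungauged model and $0.065\sqrt{\mathcal E}$ in the gauged model. For comparison, the high temperature expansion of the gauged model [17] gives $\mathcal E\approx6T$ and $9x\approx2.3\sqrt T$, or $x\approx0.104\sqrt{\mathcal E}$. So (22) has the right exponent.

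| Lower bound on $x$ | $\mathcal E=27$ | $\mathcal E=100$ | $\mathcal E=1000$ |
|---|---|---|---|
| Stationary, (1), from [6] | below $0.0625$ | below $0.017$ | below $0.0017$ |
| Stationary, (18) | $0.0625$ | $0.0625$ | $0.0625$ |
| Thermal and gauged, (22) | $0.24$ | $0.58$ | $2.01$ |
| Thermal and ungauged, (22) | $0.33$ | $0.84$ | $2.97$ |

*Table 1: Values of the bounds for $N\to\infty$ followed by $m\to0$. The last two rows are rounded down.*

In the ungauged model there is also a useful bound at low temperature. It follows from a standard sum rule argument of Falk–Bruch type [18]. Let $w_j$ be the Boltzmann weights, and define a positive measure

$$
d\nu(\Omega)=\frac1n\sum_{i,j,l}(w_j-w_l)(E_l-E_j)\,|\langle l|X_i|j\rangle|^2\,\delta\big(\Omega-|E_l-E_j|\big)\,d\Omega .
$$

The double commutators $[X_i,[H,X_i]]$ and $[P_i,[H,P_i]]$ give $\int d\nu=1$ and $\int\Omega^2d\nu=16x+m^2$. The fermions do not contribute, because $F$ is linear in $X$. We also have

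$$
x\ge\int\frac{\coth(\Omega/2T)}{2\Omega}\,d\nu,\qquad p=\int\frac\Omega2\coth\frac\Omega{2T}\,d\nu\ge T. \tag{23}
$$

The first integrand equals $T\sum_{j\in\mathbb Z}(\Omega^2+4\pi^2j^2T^2)^{-1}$, which is convex in $\Omega^2$. Jensen's inequality gives

$$
x\ge\frac{\coth(\bar\Omega/2T)}{2\bar\Omega},\qquad \bar\Omega^2=16x+m^2. \tag{24}
$$

As $m\to0$ this implies $x\ge\frac14\max(1,\sqrt T)$. For ungauged thermal states, this is stronger than (1) at every $\mathcal E\ge0$.

The other two observables of [6] can be treated with the same inequalities. We take $N\to\infty$ and then $m\to0$, and write traces in 't Hooft units, so that $-\langle\mathrm{tr}[X_1,X_2]^2\rangle=v/2$. For the noncommutativity $\gamma=v/2x^2$, equation (20) gives

$$
\gamma\le2\kappa+\tfrac{2\sqrt2}3\,x^{-3/2}. \tag{25}
$$

By (18) and (22), the right side is bounded uniformly in the energy and tends to $2\kappa$ at high energy. The upper bound in [6] diverges in that limit.

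For the quartic moment, we use the rotational inequality from Appendix D of [6], which reads $\langle\mathrm{tr}\,X_1^4\rangle\ge\frac{27}{11}x^2-\frac2{11}v$. In ungauged thermal states, (20) and (22) then give

$$
\langle\mathrm{tr}\,X_1^4\rangle\ge\big(\tfrac{19}{1188}-o(1)\big)\,\mathcal E\qquad(\mathcal E\to\infty). \tag{26}
$$

This is $38/11$ times the asymptotic bound $\mathcal E/216$ of [6].

## 3 Discussion

1. Equation (17) applies directly to metastable states at $m=0$. One need not assume that $[H,\rho]$ is small, or that traces factorize. The error decays on the time scale $\lambda^{-1/3}$, whatever the energy and the rank. Some time averaging is necessary, since a wave packet can be arbitrarily narrow at one instant.

2. We do not expect the constant $1/16$ to be sharp. We chose $a$ and $s$ for simple arithmetic, and estimated each term in (13) separately. At low energy, (1) remains stronger than (18), and the two should be used together.

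3. The bound for stationary states is constant in $\mathcal E$, while the thermal bound grows. Under our hypotheses this difference is unavoidable. Appendix D constructs stationary states of the massive ungauged model with any mean energy above the ground state, and with size arbitrarily close to that of the ground state.

4. Supersymmetry played no role, and the fermions entered (17) only through the norm bound (3). It would be interesting to combine the entropy inequalities with the fermionic constraints of [7–9]. For example, (20) is a linear constraint on $v$ and $f$ at fixed $x$. It could be added to a numerical bootstrap of the gauged thermal state.

## A Gaussian averages

Let $t_Y$ denote the antisymmetric map $Z\mapsto Y\times Z$. Write $t_A$ for these maps on an orthonormal basis. The Killing form of $su(N)$ gives the first two of the identities

$$
\mathrm{Tr}\,t_Yt_Z=-2\,Y\cdot Z,\qquad \sum_At_At_A=-2,\qquad \sum_At_At_Yt_A=-t_Y. \tag{27}
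$$

The third follows by expanding $\sum_A[t_A,[t_A,t_Y]]=-2t_Y$.

**Proof of (3).** From (27), $\Delta V=\sum_{I\ne J}(|X_I|^2+|X_J|^2)=16|X|^2$. Next, $F(Y)=\frac12\psi\cdot D\psi$, where $D=-i\gamma^I\otimes t_{Y_I}$ is a Hermitian antisymmetric matrix of size $16d$ with $\mathrm{Tr}\,D^2=32|Y|^2$. Diagonalizing the fermion bilinear gives

$$
\|F(Y)\|=\tfrac14\mathrm{Tr}|D|\le\tfrac14\sqrt{16d\,\mathrm{Tr}\,D^2}=\sqrt{32d}\,|Y|.
$$

**The Hessian.** The second variation of $V$ is

$$
Y\cdot A(q)Y=\sum_{I,J}\Big[\tfrac12|q_I\times Y_J-q_J\times Y_I|^2+(q_I\times q_J)\cdot(Y_I\times Y_J)\Big].
$$

Set $L_{IJ}=q_I\times Y_J$. By the Jacobi identity, the second term in brackets equals $L_{II}\cdot L_{JJ}-L_{IJ}\cdot L_{JI}$. Split $L$ into its antisymmetric, symmetric traceless and pure trace parts in $I,J$, denoted $L^{\rm a}$, $L^{\rm s}$ and $L^{\rm t}$. Then

$$
Y\cdot AY=3|L^{\rm a}|^2-|L^{\rm s}|^2+8|L^{\rm t}|^2 .
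$$

We take $Y\cdot A_-Y=|L^{\rm s}|^2$, so that $Y\cdot BY=3|L^{\rm a}|^2+|L^{\rm s}|^2+8|L^{\rm t}|^2$.

For $Y=\xi$ we have $L_{IJ}=X_I\times\xi_J-\xi_I\times\xi_J$. Cross terms between the two pieces are odd in $\xi$ and average to zero.

For the first piece, the $\xi$ averages of $\sum|L_{IJ}|^2$, $\sum L_{IJ}\cdot L_{JI}$ and $|\sum L_{II}|^2$ are $18$, $2$ and $2$, in units of $a|X|^2$. Hence $|L^{\rm a}|^2$, $|L^{\rm s}|^2$ and $|L^{\rm t}|^2$ average to $8$, $88/9$ and $2/9$. Their weighted sum is $320/9$.

The second piece is antisymmetric, with mean square $72\cdot2a^2d=16a^2n$. It contributes $48a^2n$. This proves the first formula in (14).

**The remainder.** Expanding $(\nabla V)_J=-\sum_IX_I\times(X_I\times X_J)$ gives

$$
\tfrac12\Lambda(X,\xi,\xi)_J=-\sum_{I\ne J}\Big[X_I\times(\xi_I\times\xi_J)+\xi_I\times(X_I\times\xi_J)+\xi_I\times(\xi_I\times X_J)\Big].
$$

Fix $X$ and use (27). The first two terms each have variance $4a^2|X_I|^2$, and their covariance is $2a^2|X_I|^2$. The third is uncorrelated with them, and its variance is

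$$
a^2\sum_{A,B}(t_At_BX_J)\cdot(t_At_BX_J+t_Bt_AX_J)=6a^2|X_J|^2 .
$$

Terms with different $I$ are uncorrelated. The total variance is therefore $8(12+6)a^2|X|^2=144a^2|X|^2$.

By Wick's theorem this also equals $\frac12a^2\sum_{ijk}(\Lambda_{ijkl}X_l)^2$, so $\Lambda_{ijkl}\Lambda_{ijkl'}=288\,\delta_{ll'}$. The two terms of $r$ in (13) are orthogonal, and

$$
\mathbb E|r|^2=\tfrac{2}{36}\cdot288\,a^2nx+\tfrac6{64}\cdot288\,a^3n=n(16a^2x+27a^3).
$$

## B Regularity

The potential in (2) is smooth and bounded below by $-C|X|$, so $H$ is essentially self-adjoint on $C_c^\infty$. Constants in this appendix may depend on $N$. They do not enter the bounds.

**Moments.** Let $\Psi(0)\in C_c^\infty$ and $h=(1+|X|^2)^{1/2}$. We claim that $\|h^j\Psi(t)\|$ is locally bounded in $t$ for every integer $j\ge0$. For $j\ge1$ and $0<\epsilon\le1$, introduce the bounded weights

$$
b=\Big(\frac h{1+\epsilon h}\Big)^j,\qquad g=\frac{j\,h^{j-1}}{(1+\epsilon h)^{j+1}} .
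$$

They satisfy $|\nabla b|\le g$, $|\nabla g|\le Cg$ and $hg\le jb$, uniformly in $\epsilon$. Pairing $H\Psi$ with $g^2\Psi$, and using $V\ge0$ and (3), gives

$$
\|g\nabla\Psi\|\le C\big(\|b\Psi\|+\|h^{j-1}H\Psi\|\big).
$$

Also $\frac d{dt}\|b\Psi\|^2\le2\|b\Psi\|\,\|g\nabla\Psi\|$. Since $H\Psi(0)$ again lies in $C_c^\infty$, the claim follows by induction on $j$, Gronwall's inequality and the limit $\epsilon\to0$. In particular, each term of $H$ maps $\Psi(t)$ into $L^2$, and $Q$ has finite second moments.

**Differentiating the entropy.** We use the following chain rule [19, Chapters 8 and 10]. Let $Q_t$ be a weakly continuous family of probability densities with finite second moments, satisfying $\dot Q+\nabla\cdot(Qw)=0$ as distributions. Suppose that $\mathbb E_Q|w|^2$ and $\mathbb E_Q|\nabla\log Q|^2$ are locally bounded in $t$. Then the entropy is absolutely continuous, and $\dot S=-\mathbb E_Q(w\cdot\nabla\log Q)$ almost everywhere.

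In our case the Fisher information is bounded by (4) and (5). The velocity $w$ is the sum of

$$
M(z+\Gamma\nabla\log Q),\qquad \big(0,\,-\langle u,Ou\rangle/Q\big),\qquad \big(-2a\,\mathrm{Im}[R],\,-\mathrm{Re}[R]\big).
$$

The first is square integrable by the preceding remarks, and the second is bounded. The third is square integrable by (4) and the moment bounds. The same argument justifies (9).

**General states.** For large $C$, the quadratic form of $H'=H+|X|^2+C$ is equivalent to that of $1+|P|^2+V+|X|^2$. We have

$$
\Big|\frac d{dt}\langle H'\rangle\Big|=|\langle X\cdot P+P\cdot X\rangle|\le C'\langle H'\rangle .
$$

Time evolution is thus bounded in the associated norm, in which $C_c^\infty$ is dense. Both sides of (17) are continuous in this norm, so (17) holds for all states allowed in Section 2.1.

## C The singlet constraint

We prove (21) for the gauged model. Following [20], write the singlet projector as an integral over $U\in SU(N)$, with eigenvalues $e^{i\theta_j}$. Let $e_{jl}=e^{i(\theta_j-\theta_l)}$ and define

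$$
e^{-W(U)}=\frac{(1-y)^d}{\det(1-y\,\mathrm{Ad}\,U)}=\prod_{j<l}\frac{(1-y)^2}{|1-ye_{jl}|^2},\qquad \chi(U)=\prod_{j<l}\Big|\frac{1+e_{jl}}2\Big|^{16}.
$$

The normalized trace of $U$ on the fermion space is $\chi(U)$, which lies between $0$ and $1$. Taking the oscillator trace shows that the distribution of $X$ in $\sigma$ is a mixture of Gaussians. The mixing measure is

$$
\mathcal Z^{-1}\chi\,e^{-9W}dU,\qquad \mathcal Z=\int\chi\,e^{-9W}dU ,
$$

and we denote its averages by a bar. At fixed $U$, the nine matrices are independent and centered, with covariance

$$
C_U=c\,(1-y)^2\,|1-y\,\mathrm{Ad}\,U|^{-2}\le c,\qquad c=\frac{1+y}{2\omega(1-y)} .
$$

Use $C_U\le c$ for one matrix in each commutator. With (27), this gives $\langle V\rangle_\sigma\le4ncx$. It remains to bound $c/x$.

Since $\det(C_U/c)=e^{-2W}$, the arithmetic–geometric mean inequality and Jensen's inequality give

$$
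x/c\ge e^{-2\overline W/d}. \tag{28}
$$

The invariants of one traceless matrix are freely generated in degrees $2,\dots,N$. Therefore

$$
\int e^{-W}dU=(1-y)^d\prod_{j=2}^N(1-y^j)^{-1}\le(1-y)^{N(N-1)} .
$$

Using $\chi\le1$ and Jensen's inequality again,

$$
e^{8\overline W}\le\overline{e^{8W}}\le(1-y)^{N(N-1)}/\mathcal Z. \tag{29}
$$

To bound $\mathcal Z$ from below, extend the integral to $U(N)$ and use the Weyl measure $\frac1{N!}\prod_{j<l}|1-e_{jl}|^2\prod_j\frac{d\theta_j}{2\pi}$. Apply Jensen's inequality with independent angles, each of density $(1-z)/|1-\sqrt z\,e^{i\theta}|^2$, where $0<z<1$.

This density has relative entropy $-\log(1-z)$. Under it, the mean of $e_{jl}^{\,k}$ is $z^{|k|}$, so the mean of $\log|1-be_{jl}|$ is $\log(1-bz)$ for $-1\le b\le1$. Hence

$$
\log\mathcal Z\ge N(N-1)\Big[\log(1-z)+8\log\frac{1+z}2+9\log\frac{1-y}{1-yz}\Big]+N\log(1-z)-\log N! .
$$

Choose $1-z=(1-y)/8$. The bracket becomes

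$$
\log\frac{1-y}8+8\log\frac{15+y}{16}-9\log\Big(1+\frac y8\Big)\ \ge\ \log(1-y)-\log\frac{9^9}{8^8}.
$$

The inequality holds because the sum of the last two terms on the left decreases with $y$. Inserting this into (29) and (28), and using $N/4d\le1/3N$, we find

$$
\frac cx\le\Big(\frac{9^9}{8^8}\Big)^{1/4}\Big(\frac{8N}{1-y}\Big)^{1/3N}=\frac{81\sqrt3}{64}\Big(\frac{8N}{1-y}\Big)^{1/3N}. \tag{30}
$$

Finally, if $x$ and $\mathcal E$ are bounded then so is $p$, because $p/2\le\mathcal E/9+|f|$. Since $c/x\ge[2\sqrt{xp}\,(1-y)]^{-1}$, inequality (30) keeps $y$ bounded away from $1$. The last factor in (30) therefore tends to $1$ as $N\to\infty$, uniformly in $m$.

## D Stationarity does not force growth

Fix $N$ and $m>0$ in the ungauged model. We first show that $x/\mathcal E\to0$ along some sequence of Gibbs states with $T\to\infty$.

By (3), $F+\frac12m^2|X|^2$ is bounded below. The Golden–Thompson inequality then bounds the partition function for $T\ge1$:

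$$
Z(T)\le C\,T^{n/2}\int e^{-V/T}d^nX=C'\,T^{3n/4}. \tag{31}
$$

Here we used the theorem of Austing and Wheater [21] that $\int e^{-V}$ converges for every $SU(N)$ when there are at least five matrices.

Suppose that $x/\mathcal E$ stayed above a positive constant as $T\to\infty$. Then $x\to\infty$, and $|f|\le\frac43\sqrt{2x}$ would be negligible compared with $m^2x$. The second form of (19), together with $p\ge T$ from (23), would give $\mathcal E/9\ge(\frac34+\epsilon)T$ for some $\epsilon>0$ and all large $T$. But $d\log Z/d\log T=n\mathcal E/9T$, so this contradicts (31). The sequence therefore exists.

Let $(\mathcal E_j,x_j)$ be the values along it, and let $(\mathcal E_0,x_0)$ be those of a ground state. Given any $\mathcal E>\mathcal E_0$, mix the ground state with the $j$th Gibbs state, giving the latter the weight $(\mathcal E-\mathcal E_0)/(\mathcal E_j-\mathcal E_0)$. These mixtures are stationary and have mean energy $\mathcal E$, while their size tends to $x_0$. No lower bound valid for all stationary states of mean energy $\mathcal E$ can therefore exceed $x_0$.
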